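# Future stability of magnetized cosmologies with positive cosmological constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove nonlinear future stability, without symmetry assumptions, for the Einstein equations with positive cosmological constant coupled to ideal magnetohydrodynamics with equation of state $p=K\rho$. For $0<K\le 1/3$ this holds for all forever expanding FLRW solutions with closed spatial sections and for the magnetic Bianchi I solutions. For the latter it also holds when $1/3<K<1/2$, where the magnetic field eventually dominates the fluid. The proof rests on one energy estimate, in which a negative term absorbs all contributions that are not integrable in time. In the magnetically dominated range we also construct open sets of small perturbations whose fractional density gradient blows up at infinity along surfaces, and we determine the exact rate.

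## 1 Introduction

Cosmological matter is an excellent conductor for much of its history, and it carries magnetic fields. The standard description of such matter is ideal magnetohydrodynamics (MHD) [BMT]. This paper concerns the long time behavior of self-gravitating ideal MHD in the presence of a positive cosmological constant.

### 1.1 Matter and the positive cosmological constant

Wald [Wa] determined the late time behavior of homogeneous models. Stability without symmetry goes back to Friedrich, who treated vacuum [Fr1] and Maxwell and Yang–Mills fields [Fr2]. Scalar fields were included by Ringström [Ri], and scalar and Maxwell fields together by Svedberg [Sv].

For perfect fluids with $p=K\rho$, future stability of the FLRW solutions is due to Rodnianski and Speck [RS1] and Speck [Sp] for $0<K<1/3$, to Lübbe and Valiente Kroon [LV] for $K=1/3$, and to Hadžić and Speck [HS] for $K=0$. Oliynyk [Ol1] gave a unified proof for $0<K\le1/3$.

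For $K>1/3$, Rendall [Re] predicted that the fractional density gradient blows up at infinity near zeros of the asymptotic velocity. This has been observed numerically [BMO, Ma]. It was proved by Oliynyk [Ol2] for $\mathbb T^2$-symmetric fluids on a fixed background, in a restricted range of $K$. Fournodavlos, Marshall and Oliynyk proved stability of tilted solutions, whose velocity has no zeros, for one fluid with $1/3<K<3/7$ [FMO1] and for two fluids with $1/3<K<5/7$ [FMO2].

### 1.2 The Einstein–MHD system on compact manifolds

None of these results allows a field that is frozen into the fluid. With cosmological constant $\Lambda=3$, the equations are
$$
\mathrm{Ric}_{\tilde g}-\tfrac12R_{\tilde g}\,\tilde g+3\tilde g=T,\qquad dF=0,\qquad i_uF=0, \tag{1.1}
$$
$$
T_{\alpha\beta}=(\rho+p)u_\alpha u_\beta+p\tilde g_{\alpha\beta}+F_{\alpha\mu}F_\beta{}^\mu-\tfrac14|F|^2\tilde g_{\alpha\beta},\qquad p=K\rho,\quad \rho>0 .
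$$
Here $u$ is the unit fluid velocity and $|F|^2=F_{\alpha\beta}F^{\alpha\beta}$. The electric current is not prescribed. It is a first derivative of $F$, so fluid and field are coupled in the principal part.

Symmetric hyperbolic forms of relativistic MHD are known [RuS, FT], and the coupling to gravity is studied in [PV]. We are not aware of a previous global existence result for (1.1) with $F\ne0$ and without symmetry.

### 1.3 Main Results

An initial data set on a closed oriented 3-manifold $M$ consists of a metric, a second fundamental form, a density, a subluminal velocity and a divergence-free magnetic field, subject to the Einstein constraints. We write developments as $\tilde g=-dt^2+g_t$. We use the orthonormal frame $e_0=\partial_t,e_1,e_2,e_3$ that is parallel along $\partial_t$ and normalized initially as in Section 1.5. Put
$$
u=\Gamma(e_0+v_ie_i),\qquad n=(\rho+p)^{\frac1{1+K}},\qquad \sigma=3K-1 .
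$$
Our matter variables are
$$
\Psi=(q,S,B),\qquad q=e^{3t}n\Gamma,\qquad S_i=e^{4t}T^{0i},
$$
where $B$ is $e^{2t}$ times the magnetic field measured by $e_0$. A bar marks background quantities. The backgrounds are described in Section 2.1.

**Theorem 1.1.** *Let $0<K\le1/3$, and let the background be an FLRW solution or a magnetic Bianchi I solution on $[t_1,\infty)\times M$. There is an integer $s'$ such that for each $\varepsilon>0$ there is a $\delta>0$ with the following property. Every smooth initial data set that is $\delta$-close in $H^{s'}$ to the background data at $t_1$ has a globally hyperbolic, future causally geodesically complete development $[t_1,\infty)\times M$, and*
$$
\sup_{t\ge t_1}\Big(\|e^{-2t}(g_t-\bar g_t)\|_{C^1}+\|\Psi-\bar\Psi\|_{C^1}\Big)<\varepsilon. \tag{1.2}
$$
*As $t\to\infty$, the metrics $e^{-2t}g_t$ converge in $C^1$, and $\Psi$ converges in $C^1$ to a limit $(q_\infty,S_\infty,B_\infty)$. The frame components of the curvature tensor differ from those of de Sitter space by $O(e^{-2t})$.*

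Beyond radiation the fluid decays faster than the field, and the asymptotics are different.

**Theorem 1.2.** *Let $1/3<K<1/2$, and let the background be a magnetic Bianchi I solution with nonzero field. Then the conclusions of Theorem 1.1 hold, and $|F|^2/\rho\gtrsim e^{\sigma t}$ for large $t$. With $\chi_\infty=S_\infty\cdot B_\infty$, the following holds as $t\to\infty$.*

1. *If $\chi_\infty(x)\neq0$, then $\Gamma\asymp e^{\sigma t/(1-K)}$ and $\rho\asymp e^{-2(1+K)t/(1-K)}$ at $x$.*
2. *If $\chi_\infty(x)=0$, then $v\to S_\infty/|B_\infty|^2$ and $\rho\asymp e^{-3(1+K)t}$ at $x$.*
3. *If $\chi_\infty(x)=0$ and $d\chi_\infty(x)\ne0$, then $\sup_U|d\rho|/\rho\asymp e^{\sigma t}$ for every neighbourhood $U$ of $x$. The norm is taken with a fixed metric on $M$.*

The third case occurs for open sets of arbitrarily small perturbations.

**Theorem 1.3.** *In the setting of Theorem 1.2, every $H^{s'}$-neighbourhood of the background data contains a nonempty open set of data for which $\{\chi_\infty=0\}$ consists of two embedded $C^1$ tori on which $d\chi_\infty\neq0$.*

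Rendall's instability therefore survives in a magnetic field and is compatible with future completeness. It is now governed by the zeros of a scalar rather than a vector, so it forms sheets.

Our energy estimate resembles that of Fajman and Kröncke [FK] for the vacuum equations. They reduce stability to a single inequality $\partial_t\mathbf E\le a(t)\mathbf E$ with $a$ integrable, by absorbing the remaining terms into a negative one. Better decay is then recovered at a lower order of differentiability.

We derive an inequality of this form for (1.1). We do not use their CMC gauge, and our negative term is produced by an exponential weight in the energy. The weight is harmless if its rate does not depend on the number of derivatives. This way of trading growth at top order against interpolation is taken from work on big bang formation [RS2, FRS].

The main difficulty is that the MHD symmetrizer degenerates in time. For $K>1/3$ it does so in two ways, since both the Lorentz factor and the ratio of magnetic to fluid energy are unbounded. Two observations deal with this.

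- In the variables $\Psi$, the expansion enters the matter equations only through integrable coefficients and the explicit time dependence of the fluxes.
- The explicit time derivative of the symmetrizer is bounded by the symmetrizer, uniformly through both degenerations (Lemma 4.4).

For $F=0$, Theorem 1.1 reduces to a statement about the Einstein–Euler system, where stability was known. We do not treat $K=0$, $K\geq1/2$, or fields with zeros when $K>1/3$. We do not claim that the value $1/2$ is optimal.

### 1.4 Overview of the paper

Section 2 introduces the backgrounds and the reduced equations. Section 3 constructs the data used for Theorem 1.3. Section 4 contains the stability proof. It consists of local existence (4.2), estimates for the algebraic system that determines the velocity (4.3), the energy estimate (4.4), improved decay at low order (4.5) and the proofs of the theorems (4.6).

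### 1.5 Notations and Conventions

Fix a metric $\gamma$ on $M$ and a global oriented $\gamma$-orthonormal frame $X_1,X_2,X_3$. Such a frame exists on every oriented 3-manifold. On $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ we take $X_a=\partial_a$. Unless stated otherwise, the initial frame $e_i$ is obtained from $X_a$ by the Gram–Schmidt process.

For a word $I=a_1\cdots a_l$ put $X^I=X_{a_1}\cdots X_{a_l}$. Sobolev and $C^l$ norms are defined with these operators and the measure $\mu_\gamma$. Repeated Latin indices are summed from 1 to 3. The symbol $*$ denotes a bilinear expression with constant coefficients. We write $a\asymp b$ if $a\lesssim b\lesssim a$.

Our curvature convention is $R_{\alpha\beta\mu\mu'}=\tilde g(R(e_\alpha,e_\beta)e_\mu,e_{\mu'})$ with $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Throughout, $0<K<1/2$ and
$$
\lambda=\max(\sigma,0),\qquad 4\eta=\min(3K,\,3-6K)\in(0,1].
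$$

## 2 The Einstein–MHD flow

### 2.1 Background solutions

In both families the fluid is at rest, so $\bar S=0$.

An *FLRW solution* has $F=0$ and $\bar g_t=a(t)^2\gamma$, where $\gamma$ has constant curvature $c$ and $a\to\infty$. Since $\dot a^2=a^2(1+\rho/3)-c$ and $\rho\propto a^{-3(1+K)}$, we have $\dot a/a=1+O(e^{-2t})$. Hence $e^{-t}a$ and $\bar q$ have positive limits.

A *magnetic Bianchi I solution* (cf. [Th]) has $M=\mathbb T^3$ and $\bar g_t=\sum a_i(t)^2(dx^i)^2$. It has positive initial mean curvature and a homogeneous field along the $x^3$-axis. We recall the argument of [Wa]. If $k=\frac12\partial_t\bar g_t$ has tracefree part $k^\circ$, then
$$
\tfrac23\big((\operatorname{tr}k)^2-9\big)=|k^\circ|^2+2T_{00},\qquad \partial_t\operatorname{tr}k\le3-\tfrac13(\operatorname{tr}k)^2 .
$$
Thus the solution exists for all future times, and $k=I+O(e^{-t})$ in the frame $a_i^{-1}\partial_i$. Each $e^{-t}a_i$ therefore has a positive limit. So does $\bar q\propto e^{3t}/(a_1a_2a_3)$. The field $\bar B_3\propto e^{2t}/(a_1a_2)$ has a nonzero limit unless it vanishes identically.

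### 2.2 Einstein equations in a parallel frame

The formulation below is a version of that of Fournodavlos and Smulevici [FS]. Write
$$
e_i=e^{-t}f_i^aX_a,\qquad \nabla_{e_i}e_0=k_{ij}e_j,\qquad \nabla_{e_i}e_j=k_{ij}e_0+c_{ijl}e_l,
$$
$$
k=I+e^{-t}\kappa,\qquad c_{ijl}=e^{-t}\epsilon_{jla}\nu_{ia},\qquad G=(\kappa,\nu).
$$
For a matrix field $h$ let $(\operatorname{curl}h)_{ij}=\epsilon_{iab}e_ah_{bj}$. Define
$$
\mathfrak E_{ij}=R_{0i0j},\qquad \mathfrak B_{ij}=\tfrac12\epsilon_{jab}R_{0iab},\qquad \mathfrak F_{ij}=\tfrac14\epsilon_{iab}\epsilon_{jcd}R_{abcd}.
$$
Using $[e_0,e_i]=-k_{ij}e_j$, and $R_{0jab}=R_{ab0j}$ for the transpose of $\mathfrak B$, one computes
$$
\begin{aligned}
\mathfrak E&=\partial_tk+k^2,& \mathfrak F&=e^{-t}\operatorname{curl}\nu-\operatorname{cof}k+e^{-2t}G*G,\\
\mathfrak B&=e^{-t}\partial_t\nu+e^{-2t}\kappa\nu,\quad& \mathfrak B^{\mathrm T}&=e^{-t}\operatorname{curl}\kappa+e^{-2t}G*G .
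\end{aligned}\tag{2.1}
$$
The Ricci tensor is given by
$$
\mathrm{Ric}_{ij}=\mathfrak E_{ij}+\mathfrak F_{ij}-(\operatorname{tr}\mathfrak F)\delta_{ij},\qquad \mathrm{Ric}_{00}=-\operatorname{tr}\mathfrak E,\qquad \mathrm{Ric}_{0l}=-\epsilon_{lab}\mathfrak B_{ab}.
$$
The Einstein equations therefore give
$$
\operatorname{tr}\mathfrak F=-3-T_{00},\quad (\mathfrak E+\mathfrak F)_{ij}=T_{ij}-\tfrac12(T_{00}+T_{ll})\delta_{ij},\quad \mathfrak B_{ij}-\mathfrak B_{ji}=-\epsilon_{ijl}T_{0l}. \tag{2.2}
$$
Put $\mathcal H=e^{4t}T^{00}$ and $\tau_{ij}=e^{4t}T^{ij}$. Since $\operatorname{cof}k=I+e^{-t}((\operatorname{tr}\kappa)I-\kappa)+e^{-2t}\kappa*\kappa$, we obtain
$$
\begin{aligned}
\partial_tf&=-e^{-t}\kappa f,\\
\partial_t\kappa+\operatorname{curl}\nu&=-2\kappa+(\operatorname{tr}\kappa)I+e^{-t}G*G+e^{-3t}\big(\tau-\tfrac12(\mathcal H+\operatorname{tr}\tau)I\big),\\
\partial_t\nu-\operatorname{curl}\kappa&=e^{-t}G*G+e^{-3t}(\epsilon_{ijl}S_l)_{ij},
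\end{aligned}\tag{2.3}
$$
together with the constraint
$$
2\operatorname{tr}\kappa=\operatorname{tr}\operatorname{curl}\nu+e^{-t}G*G+e^{-3t}\mathcal H . \tag{2.4}
$$
The principal part of (2.3) is symmetric, because $\kappa\cdot\operatorname{curl}\nu-\nu\cdot\operatorname{curl}\kappa=\epsilon_{iab}\,e_a(\kappa_{ij}\nu_{bj})$.

### 2.3 The MHD operator

Let $r=\Gamma^{-1}=\sqrt{1-|v|^2}$, $\ell=\log\Gamma$ and $\zeta=\log q$. The condition $i_uF=0$ says that the rescaled electric field is $E=B\times v$. Define
$$
m=e^{4t}(\rho+p)\Gamma^2=e^{-\sigma t}q^{1+K}\Gamma^{1-K},\qquad \mathsf N=|B|^2I-B\otimes B,\qquad \mathsf M=mI+\mathsf N. \tag{2.5}
$$
Then
$$
\begin{aligned}
S&=mv+E\times B=\mathsf Mv,\qquad\quad \mathcal H=m-\tfrac K{1+K}mr^2+\tfrac12(|B|^2+|E|^2),\\
\tau&=m\,v\otimes v+\tfrac K{1+K}mr^2I-E\otimes E-B\otimes B+\tfrac12(|B|^2+|E|^2)I .
\end{aligned}\tag{2.6}
$$
For fixed $t,q,B$, the vector $S$ is the gradient in $v$ of $-e^{-\sigma t}(qr)^{1+K}/(1+K)+|B\times v|^2/2$. This function has positive definite Hessian, and its gradient blows up as $|v|\to1$. Hence $v\mapsto S$ is a diffeomorphism from the open unit ball onto $\mathbb R^3$. All matter quantities are thus smooth functions of $(t,\Psi)$ on $\{q>0\}$.

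Let $V=e_0+v_ie_i$ and $W=e^{-2t}(V\otimes B-B\otimes V)$, where $B$ stands for $B_ie_i$. Up to sign, $W$ is the Hodge dual of $F$. When $dF=0$ and $i_uF=0$, the divergence of the electromagnetic part of $T$ is orthogonal to $u$. Consequently $u_\beta\nabla_\alpha T^{\alpha\beta}=0$ is equivalent to $\operatorname{div}(nu)=0$. The matter equations are therefore
$$
\operatorname{div}(nu)=0,\qquad \nabla_\alpha T^{\alpha j}=0,\qquad \nabla_\alpha W^{\alpha\beta}=0 .
$$
For any 2-tensor $U$,
$$
\nabla_\alpha U^{\alpha j}=(\partial_t+\operatorname{tr}k)U^{0j}+k_{ij}U^{i0}+e_iU^{ij}+c_{ili}U^{lj}+c_{ilj}U^{il}.
$$
The powers of $e^t$ in $\Psi$ cancel the contribution of $I$ to $k$, and we get
$$
\partial_t\Psi+e_i\mathbf F^i=e^{-t}(\kappa*\Psi+\nu*\mathbf F),\qquad \mathbf F^i=(qv_i,\ \tau_{i\,\cdot},\ v_iB-B_iv), \tag{2.7}
$$
$$
\mathcal D:=e_iB_i+c_{ili}B_l=0 .
$$
The right side of (2.7) does not mix the three blocks $q$, $S$ and $B$.

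We symmetrize by Godunov's method [Go], applied to the relativistic equations as in [RuS]. Put
$$
\theta=\frac{mr^2}q,\qquad H=r^2B+(v\cdot B)v,\qquad \Xi=(\theta,v,H),\qquad P=\tfrac K{1+K}mr^2+\tfrac12(|B|^2-|E|^2).
$$
Adding $(0,H,v)\mathcal D$ to the left side of (2.7) gives
$$
\partial_t\Psi+\mathbf A^ie_i\Psi=e^{-t}\,\mathbf C\,G,\qquad \mathbf A^iY=\partial_\Psi\mathbf F^i(Y)+(0,H,v)\,Y_{B_i}. \tag{2.8}
$$
Here $Y=(Y_q,Y_S,Y_B)\in\mathbb R^7$, and $\mathbf A^i$ and $\mathbf C$ are matrices that depend on $(t,\Psi)$.

From now on a prime denotes differentiation at fixed $t$ along a straight line in $\Psi$-space with direction $Y$. Note that
$$
v\cdot v'=r^2\ell',\qquad (\log m)'=(1+K)\zeta'+(1-K)\ell'. \tag{2.9}
$$

**Lemma 2.1.** *We have $\partial_\Psi\mathcal H=\Xi$, and $\partial_t\mathcal H=-\frac\sigma{1+K}mr^2$ at fixed $\Psi$. The Hessian $Q=\partial^2_\Psi\mathcal H$ is positive definite, with*
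$$
|Y|_Q^2:=Q(Y,Y)=m|v'|^2+mr^2\big((1-K)\ell'^2+K\zeta'^2\big)+|B\times v'|^2+r^2|B'|^2+(v\cdot B')^2. \tag{2.10}
$$
*The matrices $\mathbf A^i$ are symmetric with respect to $Q$, and $|\mathbf A^iY|_Q\le C(K)|Y|_Q$.*

*Proof.* By (2.9), the fluid part of $P$ has derivative
$$
Kmr^2(\zeta'-\ell')=q\theta'+mv\cdot v'.
$$
The magnetic part equals $\frac12B\cdot H$. Its derivative is
$$
H\cdot B'-(E\times B)\cdot v'=B\cdot H'+(E\times B)\cdot v'.
$$
Thus $P'=\Psi\cdot\Xi'$. Since $\mathcal H=\Psi\cdot\Xi-P$, we get $\mathcal H'=\Xi\cdot Y$. The function $\mathcal H$ depends on $t$ and $q$ only through $e^{-\sigma t/(1+K)}q$, which gives the formula for $\partial_t\mathcal H$.

Next, $Q(Y,Y)=\Xi'\cdot Y$ is the sum of
$$
\begin{aligned}
\theta'q'&=mr^2\big(K\zeta'-(1+K)\ell'\big)\zeta',\\
v'\cdot S'&=m|v'|^2+mr^2\ell'\big((1+K)\zeta'+(1-K)\ell'\big)+|B\times v'|^2+v'\cdot\mathsf N'v,\\
H'\cdot B'&=r^2|B'|^2+(v\cdot B')^2-v'\cdot\mathsf N'v .
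\end{aligned}
$$
This proves (2.10). Positivity follows because $(q,v,B)$ are coordinates.

The identity
$$
|E|^2I-E\otimes E=|B|^2v\otimes v+|v|^2B\otimes B-(v\cdot B)(v\otimes B+B\otimes v)
$$
gives $\tau_{ij}=v_iS_j-B_iH_j+P\delta_{ij}$. Hence
$$
\mathbf A^iY=v_iY+v_i'\Psi+\big(0,\ (P'\delta_{ij}-B_iH_j')_j,\ -B_iv'\big).
$$
If a dot denotes differentiation in a second direction $\hat Y$, then
$$
Q(\hat Y,\mathbf A^iY)=v_iQ(\hat Y,Y)+v_i'\dot P+\dot v_iP'-B_i(\dot v\cdot H'+v'\cdot\dot H),
$$
which is symmetric in $Y$ and $\hat Y$.

For the last claim put $\Pi=r^2I+v\otimes v$, $y=B\times v'$ and $y^i=v_i'B-B_iv'$. Then $|y^i|\le|y|$, and
$$
P'=Kmr^2(\zeta'-\ell')+B\cdot\Pi B'-E\cdot y,\qquad v'\cdot H'=v'\cdot\Pi B'-(v'\times v)\cdot y .
$$
Therefore
$$
Q(Y,\mathbf A^iY)=v_i|Y|_Q^2+2Kmr^2(\zeta'-\ell')v_i'+2y^i\cdot\Pi B'-2(y^i\times v)\cdot y .
$$
Since $|\Pi B'|^2\le B'\cdot\Pi B'=r^2|B'|^2+(v\cdot B')^2$, each term is bounded by $C(K)|Y|_Q^2$. By symmetry this bounds the operator norm. ∎

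## 3 One-parameter family of initial data with sheets

The following data carry momentum along the magnetic field, with a sign that changes across two tori.

**Lemma 3.1.** *Fix a magnetic Bianchi I solution and a time $t_0$. For small $h$ there are smooth initial data at $t_0$, depending smoothly on $h$, with*
$$
f=\bar f,\qquad \nu=0,\qquad B=\bar B,\qquad S=(0,0,h\sin x^1),\qquad q=\bar q+O(h^2).
$$
*The components of $\kappa$ agree with those of $\bar\kappa$, except for*
$$
\kappa_{13}=\kappa_{31}=\frac{he^{-2t_0}}{\bar f_1^1}\cos x^1 .
$$
*The error term is $O(h^2)$ in every $C^l$, with constants depending on $t_0$.*

*Proof.* The slice is flat and $\mathcal D=0$. The momentum constraint
$$
e_ak_{al}-e_l\operatorname{tr}k=-e^{-4t_0}S_l
$$
holds by inspection. The Hamiltonian constraint is
$$
(\operatorname{tr}k)^2-|k|^2=6+2e^{-4t_0}\mathcal H(t_0,q,S,B).
$$
Its left side differs from the background value by $O(h^2)$, since $\bar k$ is diagonal. By Lemma 2.1, $\partial_q\mathcal H=\theta>0$, and $\partial_S\mathcal H=v$ vanishes at $S=0$. The implicit function theorem gives $q$. ∎

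## 4 Nonlinear Stability

### 4.1 The flow at late times

Let $\Phi=(f,G,\Psi)$. We call (2.3) and (2.8) the *reduced system*. Define
$$
\mathcal O=\begin{cases}\{\Psi: q>0\},&K\le1/3,\\ \{\Psi: q>0,\ |S|<|B|^2\},&K>1/3.\end{cases}
$$
The theorems will follow from the next statement, which holds on every closed oriented $M$ and does not require $\Psi$ to be small.

**Proposition 4.1.** *For each compact $\mathcal K\subset\mathcal O$ there is an integer $s$, and for each $L\ge1$ there are $T_*$ and $C$, with the following property. Let smooth initial data be given at a time $t_0\ge T_*$. Assume that, in some oriented orthonormal frame and for some $0<\varepsilon\le L$,*
$$
\Psi\in\mathcal K,\qquad |\Phi|\le L,\qquad |f^{-1}|\le L,\qquad \|X\Phi\|_{L^\infty}+\|X\Phi\|_{H^{s-1}}\le\varepsilon. \tag{4.1}
$$
*Then the development exists on $[t_0,\infty)\times M$, and $\Phi$ is bounded in $C^1$. The pair $(f,\Psi)$ converges in $C^1$, and for $t\ge t_0$,*
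$$
|(f,\Psi)(t)-(f,\Psi)(t_0)|\le Ce^{-4\eta t_0},\qquad |X(f,\Psi)(t)-X(f,\Psi)(t_0)|\le C\varepsilon e^{-3\eta t_0}. \tag{4.2}
$$

Fix a compact neighbourhood $\mathcal K'\subset\mathcal O$ of $\mathcal K$. The bootstrap assumptions on $[t_0,T)\times M$, with $t_0\ge0$, are
$$
\Psi\in\mathcal K',\qquad |\Phi|\le2L,\qquad |f^{-1}|\le2L,\qquad |X\Phi|\le2\varepsilon. \tag{4.3}
$$
Constants never depend on $t_0$, $T$ or $\varepsilon$. In Section 4.3 they depend only on $K$, $\mathcal K'$ and the number of derivatives taken.

### 4.2 Local existence

By Lemma 2.1, the reduced system is symmetric hyperbolic on $\{q>0\}$. We use the standard theory of such systems [Ka], [Ta, Ch. 16]:

- Smooth data have unique smooth local solutions.
- A solution extends as long as it is bounded in $C^1$ and takes values in a compact subset of the state space.
- On compact time intervals, solutions depend continuously on their data in $H^l$, for $l\ge3$.

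**Lemma 4.2.** *The solution of the reduced system that arises from a smooth initial data set defines a solution of (1.1) on its whole interval of existence.*

*Proof.* We first construct a local development in wave gauge. For an arbitrary metric with spacelike slices, use the frame consisting of the unit normal and the Gram–Schmidt frame of $X_a$. This frame depends algebraically on the metric. Impose the matter equations with the terms $(0,H,v)\mathcal D$ added, where $\mathcal D$ is the divergence of $B$ on the slices.

These equations have principal part $e_0\Psi+\mathbf A^ie_i\Psi$, and their remaining terms involve at most first derivatives of the metric. Together with the wave-reduced Einstein equations, written in first order form, they are a symmetric hyperbolic system. It has a local solution.

The modified induction equation and the definition of $\mathcal D$ combine to
$$
\nabla_\alpha W^{\alpha\beta}=-e^{-2t}\mathcal DV^\beta .
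$$
Since $W$ is antisymmetric, $\operatorname{div}(e^{-2t}\mathcal DV)=0$. Hence $\mathcal D$ remains zero and $dF=0$. Now the spatial components of $\operatorname{div}T$ vanish, and so does its component along $u$. Thus $\operatorname{div}T=0$. The wave gauge condition then satisfies the usual homogeneous wave equation with trivial data, and we obtain a solution of (1.1).

In Gaussian coordinates and a parallel frame, this solution solves the reduced system. By uniqueness it agrees with $\Phi$ near the initial time. The matrix $f$ remains invertible by the first equation in (2.3). The set of times up to which $\Phi$ comes from a solution of (1.1) is closed by continuity. It is open because the construction can be repeated at its endpoint. ∎

### 4.3 Algebraic system

We estimate the map from $\Psi$ to the velocity, uniformly on $[0,\infty)\times\mathcal K'$. Put
$$
\omega=1+\frac1m,\qquad w=\sqrt m\,\omega=m^{1/2}+m^{-1/2},\qquad |Y|_*=|Y_q|+m^{-1}|Y_S|+\omega|Y_B| .
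$$
Then $|Y|_*\lesssim\omega|Y|$, $|Y|\lesssim(1+m)|Y|_*$ and $(1+m)\omega=w^2$. We also use
$$
m\mathsf M^{-1}=\frac{mI+B\otimes B}{m+|B|^2},\qquad z=m\mathsf M^{-1}v,\qquad \Delta=r^2+(1-K)\,z\cdot v .
$$
Note that $|z|\le1$ and $0\le z\cdot v=|v|^2-|E|^2/(m+|B|^2)$.

We begin with the sizes of these quantities. Since $S\cdot v\ge m|v|^2$, we have $m|v|\lesssim1$. Combining this with (2.5), separately for $\Gamma\le2$ and $\Gamma\geq2$, gives
$$
\Gamma\lesssim1,\quad m\asymp e^{-\sigma t}\quad(K\le1/3),\qquad\qquad e^{-\sigma t}\lesssim m\lesssim1\quad(K>1/3). \tag{4.4}
$$
If $K>1/3$, then $|B|\gtrsim1$. Moreover $E=B\times S/(m+|B|^2)$, so
$$
|E|\le c_0|B|\quad\text{with }c_0=\max_{\mathcal K'}|S|/|B|^2<1. \tag{4.5}
$$
In both cases $m+|B|^2\gtrsim1$ and $\Delta\gtrsim1$.

For $1/3<K<1/2$ we also have $\Gamma\lesssim(me^{\sigma t})^{1/(1-K)}\lesssim m^2e^{2\sigma t}$. Since $w^2\omega\asymp m+m^{-2}$, we conclude in all cases that
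$$
\omega\lesssim e^{\lambda t},\qquad \Gamma w^2\omega+w^2e^{\lambda t}\lesssim e^{(1-4\eta)t}. \tag{4.6}
$$
The restriction $0<K<1/2$ is needed to make $\eta$ positive in this estimate.

**Lemma 4.3.** *Let $\partial^j$ denote the $j$-th derivative with respect to $\Psi$, evaluated on vectors $Y_1,\dots,Y_j$ with $|Y_l|_*\le1$. For $j\ge1$,*
$$
|\partial^j(v,\ell,\log m)|\lesssim1,\qquad |\partial^j(B,E)|\lesssim\omega^{-1},\qquad |\partial^j(\mathcal H,S,\tau)|\lesssim m .
$$
*For $j\ge0$,*
$$
|(\partial^j\mathbf A^i)Y|_*\lesssim|Y|_*,\qquad |(\partial^j\mathbf C)G|_*\lesssim\omega|G| .
$$

*Proof.* Differentiating $S=\mathsf Mv$ gives $S'=\mathsf Mv'+m'v+\mathsf N'v$. Pair this with $z$ and use (2.9). We obtain
$$
\begin{aligned}
\Delta\,\ell'&=m^{-1}z\cdot(S'-\mathsf N'v)-(1+K)(z\cdot v)\zeta',\\
v'&=\mathsf M^{-1}(S'-\mathsf N'v)-(\log m)'z,\\
E'&=B'\times v+\frac{B\times(S'-\mathsf N'v)-m(\log m)'E}{m+|B|^2}.
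\end{aligned}\tag{4.7}
$$
Let $\mathcal A$ be the algebra generated by the components of $v$ and $B$ and the functions
$$
q,\qquad q^{-1},\qquad \omega^{-1},\qquad \Delta^{-1},\qquad \frac1{m+|B|^2},\qquad \frac m{m+|B|^2}.
$$
Its elements are bounded. It contains $\Delta$ and the entries of $z$ and $m\mathsf M^{-1}$. It also contains $(m\omega)^{-1}=1-\omega^{-1}$.

By (4.7), each of the vector fields $\partial_q$, $m\partial_{S_i}$ and $\omega^{-1}\partial_{B_i}$ maps $\ell$, $\log m$ and $v$ into $\mathcal A$. By the chain rule, each maps $\log\omega$ and all the generators into $\mathcal A$. Each also maps $B$ and $E$ into $\omega^{-1}\mathcal A$, because $m/(m+|B|^2)\in\omega^{-1}\mathcal A$. Induction gives the first two estimates.

The third follows from (2.6) and $\omega^{-1}\le m$. The estimate for $\mathbf A^i$ follows block by block from (2.8), since the flux of $B$ is linear in $E$. Finally, the entries of $\mathbf C$ lie in $\mathcal A$ in the blocks $q$ and $B$, and in $(1+m)\mathcal A=m\omega\mathcal A$ in the block $S$. This gives the last estimate. ∎

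**Lemma 4.4.** *The symmetrizer satisfies*
$$
|Y|_Q\lesssim\sqrt m\,|Y|_*,\qquad |Y|_*\lesssim\Gamma\omega|Y|_Q,\qquad |Y|\lesssim\Gamma w|Y|_Q, \tag{4.8}
$$
$$
|(\partial_\Psi Q\cdot Y_1)(Y,\hat Y)|\lesssim\Gamma w\,|Y_1|_*|Y|_Q|\hat Y|_Q, \tag{4.9}
$$
*and, at fixed $\Psi$,*
$$
|(\partial_tQ)(Y,Y)|\lesssim|Y|_Q^2 . \tag{4.10}
$$

*Proof.* By (2.10), $Q(Y,\hat Y)=\mathcal LY\cdot\mathcal L\hat Y$, where
$$
\mathcal LY=\big(\sqrt m\,v',\ \sqrt{(1-K)m}\,r\ell',\ \sqrt{Km}\,r\zeta',\ E'-B'\times v,\ rB',\ v\cdot B'\big).
$$
Lemma 4.3 and $\omega^{-1}\le\sqrt m$ give
$$
|\mathcal LY|\lesssim\sqrt m\,|Y|_*,\qquad |(\partial_\Psi\mathcal L\cdot Y_1)Y|\lesssim\sqrt m\,|Y_1|_*|Y|_* .
$$
Conversely, (2.10) gives
$$
\sqrt m\,(|v'|+|\ell'|+|\zeta'|)+|B\times v'|+|B'|\lesssim\Gamma|Y|_Q .
$$
As $|\mathsf Nv'|\le|B||B\times v'|$, it follows that $|S'|\lesssim\Gamma(1+\sqrt m)|Y|_Q$. This proves (4.8), and then (4.9).

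For (4.10), Lemma 2.1 gives $(\partial_tQ)(Y,Y)=-\frac\sigma{1+K}(mr^2)''$. We have $\log(mr^2)=(1+K)(\zeta-\ell)-\sigma t$ and $\zeta''=-\zeta'^2$. Hence
$$
|(mr^2)''|\lesssim mr^2\big(\zeta'^2+\ell'^2+|\ell''|\big),
$$
and it remains to show that $mr^2|\ell''|\lesssim|Y|_Q^2$.

Along a straight line $S''=0$ and $B''=0$, so
$$
0=\mathsf Mv''+m''v+2m'v'+2\mathsf N'v'+\mathsf N''v .
$$
Pair this with $z$. By (2.9),
$$
z\cdot\mathsf Mv''=m\big(r^2\ell''-2r^2\ell'^2-|v'|^2\big),\qquad m''=(1-K)m\ell''+O\big(m(\zeta'^2+\ell'^2)\big).
$$
Therefore
$$
m\Delta|\ell''|\lesssim m\big(|v'|^2+\ell'^2+\zeta'^2\big)+|B'|^2+|z\cdot\mathsf N'v'| . \tag{4.11}
$$
The last term contains a cancellation. Differentiating $\mathsf NB=0$ gives
$$
B\cdot\mathsf N'v'=-(B\times B')\cdot(B\times v').
$$
Since $z=(mv+(v\cdot B)B)/(m+|B|^2)$, we obtain
$$
|z\cdot\mathsf N'v'|\lesssim\frac{m|B||B'||v'|+|B|^2|B'||B\times v'|}{m+|B|^2}\lesssim|B'|\big(\sqr{}t m\,|v'|+|B\times v'|\big).
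$$
After multiplication by $r^2$, every term on the right of (4.11) is bounded by a multiple of (2.10). Since $\Delta\gtrsim1$, the proof is complete. ∎

### 4.4 Energy estimate

We need a product estimate that is uniform over a family of measures. Its proof is Hamilton's integration by parts argument [Ha, §12].

**Lemma 4.5.** *Let $\mathfrak m$ be a smooth positive measure on $M$, and let $Z_1,Z_2,Z_3$ be vector fields with $|\operatorname{div}_{\mathfrak m}Z_a|\le C_1$. If $d\geq1$ and $|J_1|+\dots+|J_d|\le l$, then every smooth vector-valued function $Y$ satisfies*
$$
\Big\|\prod_{i=1}^d|Z^{J_i}Y|\Big\|_{L^2(\mathfrak m)}\le C(C_1,l,d)\,\|Y\|_{L^\infty}^{d-1}\sum_{|J|\le l}\|Z^JY\|_{L^2(\mathfrak m)} .
$$

*Proof.* We may assume that $\sum|J_i|=l\ge1$. Put
$$
\phi_j^2=\sum_{|J|\le j}|Z^JY|^2,\qquad N_j=\|\phi_j\|_{L^{2l/j}(\mathfrak m)},
$$
so that $N_0=\|Y\|_{L^\infty}$. Let $1\le j<l$ and $\alpha=2l/j$. In $\int\phi_j^{\alpha-2}|Z^JY|^2\,d\mathfrak m$, with $1\le|J|\le j$, integrate the outermost derivative of one factor by parts. Since $|Z_a\phi_j|\le\phi_{j+1}$, summation gives
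$$
\int\phi_j^\alpha\,d\mathfrak m\le C\int\phi_{j-1}\phi_j^{\alpha-2}\phi_{j+1}\,d\mathfrak m .
$$
Hölder's inequality gives $N_j^2\le CN_{j-1}N_{j+1}$, and hence $N_j\le CN_0^{1-j/l}N_l^{j/l}$. A second application of Hölder's inequality proves the claim. ∎

**Definition 4.6.** For a nonempty word $I$ let $\Phi_I=e^{-(|I|-1)\lambda t}X^I\Phi$. For a constant $A$, the total energy is
$$
\mathbf E_s=e^{-2At}\sum_{1\le|I|\le s}\int_M\big(|f_I|^2+|G_I|^2+|\Psi_I|_Q^2\big)\,\mu_\gamma .
$$

**Lemma 4.7.** *There is an $A\ge1$, depending only on $K$ and $\mathcal K'$, such that for every $s\geq1$ the assumptions (4.3) imply*
$$
\partial_t\mathbf E_s\le C(s,L)\,e^{-4\eta t}\,\mathbf E_s . \tag{4.12}
$$

*Proof.* Write $\mathcal E=e^{2At}\mathbf E_s$.

*Products.* Let $Z_a=e^{-\lambda t}X_a$. Each $\Phi_I$ is a $Z$-derivative of order $|I|-1$ of the bounded function $X\Phi$. By Lemma 4.3,
$$
|X\log(r/w)|\lesssim|X\Psi|_*\lesssim e^{\lambda t}.
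$$
So Lemma 4.5 applies, uniformly in $t$, with $\mathfrak m=(r/w)^2\mu_\gamma$. Together with (4.8) and $r/w\le1$, it gives
$$
\Big\|\frac rw\prod_l|\Phi_{I_l}|\Big\|_{L^2}\lesssim\mathcal E^{1/2}\qquad\text{if }\ \sum_l(|I_l|-1)\le s-1. \tag{4.13}
$$
If all factors are derivatives of $f$ and $G$, the same holds without the weight $r/w$. In that case we take $\mathfrak m=\mu_\gamma$.

*Commuted matter equations.* From (2.8) we obtain
$$
\big(\partial_t+(|I|-1)\lambda\big)\Psi_I+\mathbf A^ie_i\Psi_I=e^{-t}\mathcal R_I .
$$
Up to bounded coefficients, which come from commutators of the $X_a$, the remainder $\mathcal R_I$ is $e^{-(|I|-1)\lambda t}$ times a sum of terms of two types:
$$
(X^{I_0}f)\,\partial^j\mathbf A^i(X^{I_1}\Psi,\dots,X^{I_j}\Psi)\,X^{I_{j+1}}\Psi,\qquad\quad \partial^j\mathbf C(X^{I_1}\Psi,\dots,X^{I_j}\Psi)\,X^{I_0}G .
$$
Only $I_0$ may be empty, and no word is longer than $I$. The total length is at most $|I|+1$ for the first type and equals $|I|$ for the second. Let $d\ge1$ be the number of nonempty words. Products below run over these words.

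By Lemma 4.3 and (4.8), the $Q$-norm of a term of the first type, including the exponential factor, is at most a constant times
$$
\sqrt m\,\omega^d\,e^{-\max(d-2,0)\lambda t}\prod_l|\Phi_{I_l}| .
$$
For the second type it is at most a constant times
$$
\sqrt m\,\omega^{d+1}e^{-(d-1)\lambda t}\prod_l|\Phi_{I_l}| .
$$
Since $\omega\lesssim e^{\lambda t}$, both are $\lesssim w\omega\prod_l|\Phi_{I_l}|$. In both cases $\sum(|I_l|-1)\le s-1$. Thus (4.13) and (4.6) give
$$
e^{-t}\big\||\mathcal R_I|_Q\big\|_{L^2}\lesssim e^{-t}\sup_M(\Gamma w^2\omega)\,\mathcal E^{1/2}\lesssim e^{-4\eta t}\mathcal E^{1/2}. \tag{4.14}
$$

*Matter energy.* Pair the commuted equation with $\Psi_I$ using $Q$, and integrate by parts. The term with $(|I|-1)\lambda$ has a favourable sign. Apart from (4.14), three contributions remain.

The first is $(\partial_tQ)(\Psi_I,\Psi_I)$. By (4.10) it is at most $C_0|\Psi_I|_Q^2$, where $C_0$ depends only on $K$ and $\mathcal K'$.

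The second is $(\partial_\Psi Q\cdot\partial_t\Psi)(\Psi_I,\Psi_I)$. By (2.8), (4.3) and Lemma 4.3,
$$
|\partial_t\Psi|_*\lesssim e^{-t}\omega . \tag{4.15}
$$
So (4.9) bounds this contribution by a multiple of $e^{-t}\Gamma w\omega|\Psi_I|_Q^2$.

The third comes from the divergence of $e^{-t}f_i^a\,Q\mathbf A^iX_a$. If the derivative falls on $Q$, we use (4.9), the bound $|X\Psi|_*\lesssim\omega$ and the operator bound of Lemma 2.1. If it falls on $\mathbf A^i$, we use Lemma 4.3 and (4.8). The other terms are bounded by Lemma 2.1 alone. The result is again $\lesssim e^{-t}\Gamma w\omega|\Psi_I|_Q^2$.

By (4.6), the second and third contributions are $\lesssim e^{-4\eta t}|\Psi_I|_Q^2$.

*Gravitational energy.* Commute (2.3) in the same way. The linear terms $-2\kappa_I+(\operatorname{tr}\kappa_I)I$ contribute at most an absolute constant times $|G_I|^2$. The curl terms cancel after integration by parts, up to $O(e^{-t})|G_I|^2$. All commutators, and all nonlinear terms that involve only $f$ and $G$, carry a factor $e^{-t}$. By the unweighted form of (4.13), their $L^2$-norms are $\lesssim e^{-t}\mathcal E^{1/2}$.

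By Lemma 4.3, a differentiated matter source with $d$ factors is bounded by a multiple of
$$
e^{-3t}m\,\omega^de^{-(d-1)\lambda t}\prod_l|\Phi_{I_l}|\lesssim e^{-3t}w^2\prod_l|\Phi_{I_l}| .
$$
Its $L^2$-norm is therefore $\lesssim e^{-3t}\sup_M(\Gamma w^3)\,\mathcal E^{1/2}\lesssim e^{-t}\mathcal E^{1/2}$.

*Absorption.* Enlarging $C_0$ by an absolute constant, we have shown that
$$
\partial_t\mathbf E_s\le-2A\,\mathbf E_s+C_0\mathbf E_s+C(s,L)e^{-4\eta t}\mathbf E_s .
$$
The constant $C_0$ is independent of $s$ and $L$. For $A=\max(1,C_0/2)$ the first term absorbs the second. ∎

### 4.5 Improved decay

We now fix $s\ge4$ so large that
$$
\vartheta:=\frac1{s-5/2}\le\frac\eta{A+2}.
$$

**Lemma 4.8.** *Assume (4.1) at $t_0$ and (4.3) on $[t_0,T)$. Then*
$$
|\partial_tf|+|\partial_t\kappa+2\kappa|+|\partial_t\nu|\lesssim e^{-t},\qquad |\partial_t\Psi|\lesssim e^{-4\eta t}, \tag{4.16}
$$
$$
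|\partial_tX(f,\nu,\Psi)|+|(\partial_t+2)X\kappa|\lesssim\varepsilon e^{-3\eta t}. \tag{4.17}
$$

*Proof.* We have $|Y|_Q\lesssim w|Y|$ and $w^2\lesssim e^t$. As $A\ge1$, this gives $\mathbf E_s(t_0)\lesssim\varepsilon^2$. Lemma 4.7 and Gronwall's inequality give $\mathbf E_s(t)\lesssim\varepsilon^2$. By (4.8) and (4.6),
$$
\|X\Phi\|_{H^{s-1}}\lesssim\varepsilon\,e^{(A+1+(s-1)\lambda)t}.
$$
Apply the Gagliardo–Nirenberg inequality $\|Y\|_{C^1}\lesssim\|Y\|_{L^\infty}^{1-\vartheta}\|Y\|_{H^{s-1}}^\vartheta$ to $Y=X\Phi$. Since $(s-1)\vartheta=1+\frac32\vartheta$ and $\lambda<\frac12$, we get
$$
\|X^2\Phi\|_{L^\infty}\lesssim\varepsilon\,e^{(\lambda+\vartheta(A+2))t}\le\varepsilon\,e^{(\lambda+\eta)t}. \tag{4.18}
$$

By (4.15), $|\partial_t\Psi|\lesssim e^{-t}w^2\lesssim e^{-4\eta t}$. Differentiating (2.8) once and using Lemma 4.3, we find
$$
|\partial_tX\Psi|_*\lesssim e^{-t}\big(\omega|X^2\Psi|+\omega^2\varepsilon\big)\lesssim\varepsilon\,e^{-t}\omega\,e^{(\lambda+\eta)t}.
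$$
Multiplying by $1+m$ and using (4.6) gives $|\partial_tX\Psi|\lesssim\varepsilon e^{-3\eta t}$.

For the gravitational variables, eliminate $\operatorname{tr}\kappa$ from (2.3) by means of (2.4). Then $\partial_tf$, $\partial_t\kappa+2\kappa$ and $\partial_t\nu$ are sums of terms of the form
$$
e^{-t}f*XG,\qquad e^{-t}G*(f,G),\qquad e^{-3t}(\mathcal H,S,\tau).
$$
These are $O(e^{-t})$, because $1+m\lesssim e^t$. By (4.18) and Lemma 4.3, their first derivatives are
$$
\lesssim\varepsilon\big(e^{(\lambda+\eta-1)t}+e^{-3t}w^2\big)\lesssim\varepsilon e^{-3\eta t}.\qquad∎
$$

### 4.6 Proof of the main theorems

*Proof of Proposition 4.1.* Let $[t_0,T)$ be the maximal interval on which the solution exists and (4.3) holds. The damping of $\kappa$ can only decrease $|\Phi|$ and $|X\Phi|$. Integrating (4.16) and (4.17) therefore gives (4.2), and
$$
|\Phi|\le L+Ce^{-4\eta t_0},\qquad |X\Phi|\le\varepsilon(1+Ce^{-3\eta t_0}).
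$$
If $T_*$ is large, all assumptions in (4.3) are strictly improved. The continuation principle gives $T=\infty$, and by Lemma 4.2 we have a solution of (1.1). Convergence in $C^1$ follows because the right sides of (4.16) and (4.17) are integrable. ∎

*Proof of Theorem 1.1.* By Section 2.1, $\bar\Psi$ converges to a point of $\mathcal O$. Let $\mathcal K$ be a compact neighbourhood of this point in $\mathcal O$. Let $s$ be given by Proposition 4.1, and put $s'=s+2$.

Again by Section 2.1, $\bar f^{-1}$ is bounded and $\bar\Phi$ is bounded in $H^s$, uniformly in time. So there is an $L$ such that the background satisfies (4.1) strictly, with $L$ as the bound on the derivatives, at all large times.

Choose such a time $t_0\ge T_*$, so large that the right sides of (4.2) are small compared with the tolerance in (1.2). The initial value of $\Phi$ in $H^{s+1}$ depends continuously on the data in $H^{s'}$. For small $\delta$, the perturbed solution therefore exists on $[t_1,t_0]$, is as close to the background there as we wish, and satisfies (4.1) at $t_0$.

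Proposition 4.1 gives global existence and convergence. The metric $e^{-2t}g_t$ is the one for which the vectors $f_i^aX_a$ are orthonormal. Applying (4.2) to both solutions thus proves (1.2).

By (4.16), $\kappa=O(e^{-t})$. Also $T=O(e^{-3t})$. Now (2.1) and (2.2) show that $\mathfrak E-I$, $\mathfrak B$ and $\mathfrak F+I$ are $O(e^{-2t})$. This is the assertion about the curvature.

Since $M$ is compact and $\tilde g=-dt^2+g_t$, the slices are Cauchy surfaces, and $t\to\infty$ along every future inextendible causal curve. Along a causal geodesic $(t,x)$ with affine parameter $\xi$,
$$
\frac{d^2t}{d\xi^2}=-k\Big(\frac{dx}{d\xi},\frac{dx}{d\xi}\Big).
$$
This is nonpositive for large $t$. Hence $dt/d\xi$ is bounded and $\xi\to\infty$. ∎

*Proof of Theorem 1.2.* The limit of $\bar\Psi$ has $S=0$ and $B\ne0$, so it lies in $\mathcal O$. The preceding proof applies unchanged.

For the remaining claims we use
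$$
(1+K)\rho=e^{-3(1+K)t}(q/\Gamma)^{1+K},\qquad \chi:=S\cdot B=m\,v\cdot B. \tag{4.19}
$$
By (4.5), $|F|^2=2e^{-4t}(|B|^2-|E|^2)\gtrsim e^{-4t}$. Hence $|F|^2/\rho\gtrsim e^{\sigma t}$.

Suppose that $\chi_\infty(x)\ne0$. Then (4.19) and (4.4) give $m\asymp1$ at $x$. Statement 1 follows from (2.5) and (4.19).

Suppose that $\chi_\infty(x)=0$. By (4.15), $|\partial_tS|+|\partial_tB|\lesssim e^{-t}m\omega\lesssim e^{-t}$. Thus $|\chi|\lesssim e^{-t}$ at $x$, and $|v\cdot B|\lesssim e^{(\sigma-1)t}\to0$. Since
$$
|v|^2|B|^2=|E|^2+(v\cdot B)^2, \tag{4.20}
$$
(4.5) shows that $\Gamma$ is bounded at $x$. Hence $m\to0$. Statement 2 follows from (4.19) and $S=(m+|B|^2)v-(v\cdot B)B$.

The upper bound in statement 3 is $|X\log\rho|\lesssim|X\Psi|_*\lesssim e^{\sigma t}$. For the lower bound, choose a short curve in $U$ through $x$ along which $\chi_\infty$ has positive derivative. By $C^1$-convergence, for large $t$ the function $\chi(t,\cdot)$ has derivative at least $c>0$ along this curve. It also has a zero $x_t$ on the curve, and $x_t\to x$.

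At $x_t$ we have $\Gamma\le\Gamma_0:=(1-c_0^2)^{-1/2}$, by (4.5) and (4.20). At distance $De^{-\sigma t}$ from $x_t$ along the curve we have $m\gtrsim|\chi|\gtrsim De^{-\sigma t}$, so $\Gamma^{1-K}\gtrsim D$. Fix $D$ so large that $\Gamma\ge2\Gamma_0$ at this second point.

The function $\log q$ is uniformly Lipschitz. By (4.19), $\log\rho$ therefore differs at the two points by at least $\log2$ for large $t$. The mean value theorem gives the lower bound. ∎

*Proof of Theorem 1.3.* Take $\mathcal K$ and $L$ as in the previous proof. For large $t_0$ and for $h>0$ small depending on $t_0$, the data of Lemma 3.1 satisfy (4.1) strictly with $\varepsilon=C_1h$. Here $C_1$ is independent of $t_0$.

Let $\mathcal V_h$ be the set of data at $t_0$ which, in the Gram–Schmidt frame, satisfy (4.1) strictly with this $\varepsilon$, and for which
$$
\|S\|_{L^\infty}<2h,\qquad \Big\|\frac{\chi}{h\bar B_3(t_0)}-\sin x^1\Big\|_{C^1}<\frac1{20}.
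$$
This set is open in $H^{s+1}$ and contains the data of Lemma 3.1.

Consider a solution with data in $\mathcal V_h$. On $\mathbb T^3$, the Koszul formula expresses $\nu$ linearly in terms of $Xf$ with bounded coefficients, so $|\nu|\lesssim h$. By Lemma 4.3, $|X\tau|\lesssim m\omega|X\Psi|\lesssim h$. Equation (2.7) then gives $|\partial_tS|\lesssim e^{-t}(h+|S|)$, and hence $|S(t)-S(t_0)|\lesssim he^{-t_0}$. Together with (4.2), this yields
$$
\|\chi_\infty-\chi(t_0)\|_{C^1}\lesssim h\,e^{-3\eta t_0}.
$$
Fix $t_0$ so large that $\chi_\infty/(h\bar B_3(t_0))$ is within $1/10$ of $\sin x^1$ in $C^1$. By the implicit function theorem, its zero set consists of two $C^1$ graphs over $(x^2,x^3)$, on which $d\chi_\infty\ne0$. This conclusion does not depend on the choice of frame.

Finally, evolve the data of Lemma 3.1 backwards to $t_1$. For small $h$ this is possible by continuous dependence, and the resulting data converge smoothly to the background data as $h\to0$. Near them, the map from data at $t_1$ to data at $t_0$ is continuous from $H^{s+2}$ to $H^{s+1}$. Intersecting the preimage of $\mathcal V_h$ with the interior of the given neighbourhood yields the required open set. ∎
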